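\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Vect}{\operatorname{Vect}}
\newcommand{\Qcoh}{\operatorname{Qcoh}}
\newcommand{\Tors}{\operatorname{Tors}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}

\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}

\title[Projective sheaves on a noncommutative torus]
{Projective sheaves at the general point of a noncommutative two-torus}
\author{Claude}
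\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Polishchuk's theorem on quasicoherent sheaves of
finite rank on a complex noncommutative two-torus, taken modulo sheaves of
rank zero: projective objects are classified by their rank, and the whole
category is that of finitely presented modules over a semihereditary ring.
The proof uses the Euclidean algorithm to turn finitely many holomorphic
bundles on the torus into globally generated vector bundles on an elliptic
curve. We also show that the ring in question is not von Neumann regular,
which answers a question of Polishchuk.
\end{abstract}

\maketitle

\centerline{\sc Introduction}

\medskip

Our aim is to give a simple proof of the main theorem of \cite{P}, which
describes the sheaves ``at the general point'' of a complex noncommutative
two-torus $T$. Such a torus depends on an irrational number $\theta$ and on a
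complex parameter $\tau$. Holomorphic vector bundles on $T$ form an abelian
category $\Vect(T)$, which was identified in \cite{PS} and \cite{P-holbun} with
the heart of a $t$-structure on the derived category $D^b(E)$ of the elliptic
curve $E=\C/(\Z+\Z\tau)$. The ranks of these bundles lie in $\Z+\Z\theta$.

In \cite{P} Polishchuk considers the category $\Qcoh(T)$ of ind-objects of
$\Vect(T)$, extends the rank to it, and forms the quotient
$$\Qcoh(\eta_T)=\Qcoh(T)/\Tors$$
by the objects of rank zero. Objects of finite rank form a full subcategory
$\Qcoh^f(\eta_T)$. A filtering union of bundles is called a \emph{quasi vector
bundle}. The main theorem of \cite{P} consists of the following assertions
(Theorems 3.1.6 and 3.3.3, Proposition 3.3.1, and Corollaries 3.2.5 and 3.2.6
there).
\begin{enumerate}
\item[(A)] The projective objects of $\Qcoh^f(\eta_T)$ are the quasi vector
bundles of finite rank. There are enough of them, and the cohomological
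dimension is at most $1$.
\item[(B)] The rank is a bijection from their isomorphism classes to
$\R_{\ge0}$, and it identifies $K_0(\Qcoh^f(\eta_T))$ with $\R$.
\item[(C)] For each nonzero projective $P\in\Qcoh^f(\eta_T)$ the ring
$R_P=\End_{\Qcoh(\eta_T)}(P)$ is right semihereditary, and $\Hom(P,-)$ is an
equivalence of $\Qcoh^f(\eta_T)$ with the category of finitely presented right
$R_P$-modules.
\end{enumerate}
We prove these in Theorems \ref{proj-thm}, \ref{class-thm} and \ref{mod-thm}
and Corollary \ref{K0-cor}, without using any result of \cite{P}.

The proof in \cite{P}, the only one we know of, rests on three constructions:
a binary division of an interval, which produces subbundles of prescribed
rank; a dimension count showing that the cone of a generic map between stable
objects is semistable; and a combinatorial proof that bundles of equal rank are
deformation equivalent. We replace all three by one observation
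(Proposition \ref{model-prop}). After an autoequivalence of $D^b(E)$, any
finitely many bundles on $T$ become globally generated locally free sheaves on
$E$, while all globally generated sheaves become bundles on $T$ and the
structure sheaves of points acquire arbitrarily small rank. Projectivity then
follows from Serre duality and the fact that a nonzero map of locally free
sheaves is nonzero at some point. The classification follows from the fact
that a globally generated locally free sheaf on a curve is an extension of a
line bundle by a trivial bundle. Stability plays no role in the argument.

Several ingredients are not new. From \cite{P} we keep the idea of splitting a
surjection over larger and larger subbundles, the elementary
Lemma \ref{quasi-lem}, and the formal passage to modules. Autoequivalences are
also used there, to normalize one stable object at a time. The Euclidean
algorithm for bundles on $E$ goes back to Atiyah \cite{At}; see \cite{DJL} for
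a recent use of continued fractions in the study of irrational hearts.
Lemma \ref{euclid-lem} is essentially the description of the ordered group
$\Z+\Z\theta$ by Effros and Shen \cite{ES}, and the exhaustion in
Theorem \ref{class-thm} is familiar from the comparison theory of projections
in von Neumann algebras. The existence of the rank on $\Qcoh(T)$ is Theorem
2.5.1 of \cite{P} (see also \cite{CB} and \cite[Theorem 2.6]{Br}); we include
a short proof.

Proposition \ref{model-prop} also settles the question, raised at the end of
\cite{P}, of whether $R_P$ is von Neumann regular. It is not
(Theorem \ref{nonreg-thm}).

The paper is arranged as follows. Section \ref{bun-sec} deals with $\Vect(T)$.
In section \ref{ind-sec} we set up the rank and the quotient category. In
section \ref{gen-sec} we prove (A), (B) and (C), and then the result on
regularity, which is not needed for them.

\section{Holomorphic bundles on $T$ as globally generated sheaves}
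\label{bun-sec}

After listing the known results that we use, we show in \ref{model-sec} how to
place $\Vect(T)$ inside $D^b(E)$ in a way adapted to given bundles. In
\ref{split-sec} we deduce that surjections of bundles almost split.

\subsection{Background}\label{back-sec}

Fix an irrational $\theta$ and $\tau\in\C$ with $\operatorname{Im}\tau<0$. Let
$A_\theta$ be the algebra of series $\sum a_{m,n}U_1^mU_2^n$ with rapidly
decreasing coefficients, where $U_1U_2=e^{2\pi i\theta}U_2U_1$, and let
$\delta_\tau$ be the derivation multiplying $U_1^mU_2^n$ by
$2\pi i(m\tau+n)$. An object of $\Vect(T)$ is a finitely generated projective
right $A_\theta$-module with an operator $\overline\nabla$ satisfying
$\overline\nabla(sa)=\overline\nabla(s)a+s\delta_\tau(a)$. Its rank $\rk$ is
defined by the normalized trace on $A_\theta$.

The word \emph{bundle} will always mean an object of $\Vect(T)$; on $E$ we
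speak of locally free sheaves. We write $r$ and $d$ for the usual rank and
degree on $D^b(E)$, and put $L_\theta=\Z+\Z\theta$. We use the following facts.

\begin{enumerate}
\item[(F1)] The category $\Vect(T)$ is equivalent to the heart of a bounded
$t$-structure on $D^b(E)$, in such a way that $\rk=d-\theta r$. The ranks of
nonzero bundles are exactly the positive elements of $L_\theta$. See \cite{PS}
and \cite[sections 1 and 3.1]{P-holbun}.
\item[(F2)] Let $G$ be the group of autoequivalences of $D^b(E)$ generated by
the shift, the Fourier--Mukai transform and the tensor product with a fixed
line bundle of degree one. Its action on the pairs $(r,d)$ defines a
surjection $G\to\SL_2(\Z)$. See \cite{Mu} and \cite[section 1.1]{P-real}.
\item[(F3)] An indecomposable locally free sheaf of positive degree on $E$ has
$H^1=0$ \cite[Lemma 15]{At}.
\item[(F4)] A nonzero globally generated locally free sheaf $F$ on $E$ fits
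into an exact sequence $0\to\OO_E^{\,r(F)-1}\to F\to L\to0$ with $L$ a line
bundle \cite[Theorem 2]{At}. (If $r(F)\ge2$, a general section has no zeros;
divide by it and repeat.)
\end{enumerate}

Serre duality on $E$ reads $\Hom(X,Y[1])\simeq\Hom(Y,X)^*$, and these spaces
are finite-dimensional. So for $V,W$ in the heart of any bounded $t$-structure
on $D^b(E)$ we have
\begin{equation}\label{serre-eq}
\Ext^1(V,W)\simeq\Hom(W,V)^*,\qquad \Hom(V,W[n])=0\ \text{ for } n\ne0,1.
\end{equation}
Consequently each object of $D^b(E)$ is the direct sum of its shifted
cohomology objects, and an indecomposable object has a shift in the heart.
This applies both to coherent sheaves and to $\Vect(T)$. Recall also that short
exact sequences in a heart are the exact triangles whose terms lie in it.

\subsection{The Euclidean algorithm and the choice of a model}
\label{model-sec}

\begin{defi}
A \emph{model} is an embedding $\Vect(T)\to D^b(E)$ obtained by composing the
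one in (F1) with an element of $G$.
\end{defi}

Once a model is chosen, we identify $\Vect(T)$ with its image. Then
$$\rk=\alpha r+\beta d$$
for a basis $(\alpha,\beta)$ of $L_\theta$, and we use this formula to define
$\rk$ on all of $D^b(E)$. By (F2), every basis in the $\SL_2(\Z)$-orbit of
$(-\theta,1)$ occurs.

\begin{lem}\label{euclid-lem}
Let $\Sigma$ be a finite set of positive elements of $L_\theta$ and let
$\eps>0$. The above orbit contains a basis with $0<\alpha,\beta<\eps$ in which
every $v\in\Sigma$ has the form $v=r\alpha+d\beta$ with $d>r>0$.
\end{lem}

\begin{proof}
A power of $(\alpha,\beta)\mapsto(\beta,-\alpha)$ makes both entries positive.
Now repeatedly subtract the smaller entry from the larger. Since $\alpha/\beta$
is irrational, both kinds of step occur infinitely often and
$\alpha,\beta\to0$. The step $\alpha\mapsto\alpha-\beta$ changes the
coordinates $(r,d)$ of $v$ to $(r,d+r)$, and the other step changes them to
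$(r+d,d)$.

If $rd<0$ both before and after a step, then $|r|+|d|$ has decreased. So we
reach $rd\ge0$, and then $r,d\ge0$ because $v>0$. After one more step of each
kind, both coordinates are positive and remain so. It suffices to stop, late
enough, just after a step $\alpha\mapsto\alpha-\beta$.
\end{proof}

\begin{prop}\label{model-prop}
For any nonzero bundles $V_1,\ldots,V_k$ and any $\eps>0$ there is a model in
which
\begin{enumerate}
\item[(i)] $0<\alpha,\beta<\eps$;
\item[(ii)] every globally generated coherent sheaf on $E$ lies in $\Vect(T)$;
\item[(iii)] each $V_i$ is a globally generated locally free sheaf of positive
degree.
\end{enumerate}
\end{prop}

\begin{proof}
Apply Lemma \ref{euclid-lem} to the ranks of the indecomposable summands of
the $V_i$, and choose a model with the resulting basis. This gives (i).

Let $F$ be an indecomposable globally generated sheaf. Then $r(F)$ and $d(F)$
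are nonnegative and not both zero, so $\rk F>0$. Hence the integer $n$ for
which $F[n]\in\Vect(T)$ is even. This applies in particular to $\OO_E$, so
after changing the model by an even shift we have $\OO_E\in\Vect(T)$. Now
$\Hom(\OO_E,F)\ne0$ and \eqref{serre-eq} give $-n\in\{0,1\}$, so $n=0$. Taking
direct sums we get (ii).

An indecomposable summand of $V_i$ has the form $F[n]$ with $F$ an
indecomposable sheaf, and $d(F[n])>r(F[n])>0$. Thus $n$ is even, $F$ is locally
free, and $F(-x)$ has positive degree for all $x\in E$. By (F3),
$H^1(F(-x))=0$, so $F$ is globally generated. By (ii) both $F$ and $F[n]$ lie
in $\Vect(T)$, whence $n=0$. This proves (iii).
\end{proof}

\subsection{Approximate splitting}\label{split-sec}

\begin{lem}\label{split-lem}
For every surjection of bundles $W\to V$ and every $\eps>0$ there is a
subbundle $V'\subset V$ with $\rk V/V'<\eps$ whose inclusion into $V$ lifts to
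$W$.
\end{lem}

\begin{proof}
Let $N$ be the kernel. By \eqref{serre-eq} it is enough to find $V'$ with
$\rk V/V'<\eps$ and $\Hom(N,V')=0$, since then $\Ext^1(V',N)=0$. Put
$h=\dim\Hom(N,V)$; we may assume $h>0$. Apply Proposition \ref{model-prop} to
$N$, $V$ and $\eps/h$.

A nonzero map of locally free sheaves $N\to V$ has nonzero composition with
some map $V\to\OO_x$, where $x\in E$. So there is a map $g\colon V\to Z$, with
$Z$ a direct sum of at most $h$ sheaves $\OO_x$, such that
$\Hom(N,V)\to\Hom(N,Z)$ is injective. The sheaf $Z$ lies in $\Vect(T)$, and
$\rk Z\le h\beta<\eps$. Take for $V'$ the kernel of $g$ in $\Vect(T)$.
\end{proof}

\section{Ind-objects and their rank}\label{ind-sec}

This section is formal. It uses only that $\Vect(T)$ is an abelian category
with an additive rank which is positive on nonzero objects.

\subsection{Unions of bundles}

Objects of $\Qcoh(T)=\operatorname{Ind}\Vect(T)$ will be called
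\emph{quasicoherent sheaves}, and their subobjects \emph{subsheaves}. All
unions are filtering. We use the standard properties of ind-objects
\cite[section 8.6]{KS}: $\Qcoh(T)$ is a Grothendieck category; $\Vect(T)$ is a
full subcategory closed under kernels, cokernels and extensions; every object
is a filtering inductive limit of bundles; and $\Hom(V,-)$ commutes with such
limits when $V$ is a bundle. In particular, every object is the union of the
images of maps from bundles.

\begin{lem}\label{lift-lem}
Given a surjection $X\to Y$ in $\Qcoh(T)$ and a map $V\to Y$ from a bundle,
there is a surjection of bundles $W\to V$ such that $W\to Y$ lifts to $X$.
\end{lem}

\begin{proof}
Write $X\times_YV=\varinjlim W_i$ with bundles $W_i$. Then $V$ is the union of
the images of the $W_i$, and the identity of $V$ factors through one of these
images.
\end{proof}

\begin{lem}\label{quasi-lem}
Let $P$ be a quasi vector bundle. Then every subsheaf of $P$ is a quasi vector
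bundle, and so is $P/V$ for every subbundle $V\subset P$.
\end{lem}

\begin{proof}
Write $P=\bigcup P_i$ with bundles $P_i$. A map from a bundle to $P$ factors
through some $P_i$, so its image is a bundle. This gives the first assertion.
For the second, $P/V$ is the union of the bundles $P_i/V$ with $P_i\supset V$.
\end{proof}

\subsection{Extension of the rank}

For a map $f\colon V\to X$ from a bundle to a quasicoherent sheaf put
$$\kappa(f)=\sup_U\rk U,\qquad \rho(f)=\rk V-\kappa(f)=\inf_U\rk V/U,$$
where $U$ runs through the subbundles of $\ker f$.

\begin{prop}\label{rank-prop}
The rank has a unique extension to $\Qcoh(T)$, with values in $[0,+\infty]$,
which is additive in short exact sequences and satisfies
$\rk\bigcup X_i=\sup\rk X_i$. For $f$ as above, $\rk\im f=\rho(f)$.
\end{prop}

\begin{proof}
For any such extension, Lemma \ref{quasi-lem} gives $\rk\ker f=\kappa(f)$, so
$\rk\im f=\rho(f)$. Hence $\rk X=\sup\rho(f)$, taken over all maps $f$ from
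bundles to $X$. We adopt this as the definition. The condition on unions
holds because a map from a bundle to $\bigcup X_i$ factors through some $X_i$.

For a map of bundles $g\colon W\to V$ we have
\begin{equation}\label{rho-eq}
\rho(fg)\le\rho(f),\quad\text{with equality if $g$ is surjective.}
\end{equation}
Indeed, if $U\subset\ker f$, then $g^{-1}U\subset\ker fg$ and $W/g^{-1}U$
embeds into $V/U$. If $g$ is surjective and $U\subset\ker fg$, then
$g(U)\subset\ker f$ and $V/g(U)$ is a quotient of $W/U$. Taking $f$ to be the
identity, we see that bundles keep their rank.

Let $0\to X'\to X\xrightarrow{\pi}X''\to0$ be exact and let $f\colon V\to X$.
As $U$ runs through the directed set of subbundles of $\ker\pi f$, we have
$\rk U\to\kappa(\pi f)$ and $\kappa(f|_U)\to\kappa(f)$. Therefore
\begin{equation}\label{add-eq}
\rho(f)=\rho(\pi f)+\lim_U\rho(f|_U).
\end{equation}
Each $f|_U$ factors through $X'$, so $\rk X\le\rk X''+\rk X'$. Conversely, take
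maps from bundles $f'\colon V'\to X'$ and $f''\colon V''\to X''$. By
Lemma \ref{lift-lem} and \eqref{rho-eq} we may assume that $f''$ lifts to $X$.
For the resulting $f\colon V'\oplus V''\to X$, \eqref{rho-eq} gives
$\rho(\pi f)=\rho(f'')$, and $\rho(f|_U)\ge\rho(f')$ whenever $U\supset V'$. By
\eqref{add-eq}, $\rk X\ge\rho(f'')+\rho(f')$, which gives the opposite
inequality.
\end{proof}

\subsection{The quotient category}\label{quot-sec}

By Proposition \ref{rank-prop}, the objects of rank zero form a Serre
subcategory $\Tors$ closed under direct sums. Hence $\Qcoh(\eta_T)$ is an
abelian category with direct sums, and the quotient functor is exact and
preserves them \cite[chapter III]{Ga}. The rank descends to an additive
function on $\Qcoh(\eta_T)$ that vanishes only on the zero object. Thus a map
to an object $X$ of finite rank is surjective as soon as its image has rank
$\rk X$.

By Lemma \ref{quasi-lem}, a nonzero subsheaf of a quasi vector bundle $P$ has
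positive rank. So, by the definition of the quotient, each morphism $X\to P$ in
$\Qcoh(\eta_T)$ is represented by a morphism $X'\to P$ in $\Qcoh(T)$, where
$X'\subset X$ and $\rk X/X'=0$. In particular, every subobject of $P$ in
$\Qcoh(\eta_T)$ comes from a subsheaf of $P$, and hence is a quasi vector
bundle.

\section{Structure of the category $\Qcoh^f(\eta_T)$}\label{gen-sec}

\subsection{Projective objects}

\begin{prop}\label{proj-prop}
A quasi vector bundle $P$ of finite rank is projective in $\Qcoh(\eta_T)$.
\end{prop}

\begin{proof}
We must split every surjection $\pi\colon X\to P$ in $\Qcoh(\eta_T)$. By
\ref{quot-sec}, after replacing $X$ and $P$ by subsheaves with quotients of
rank zero, we may assume that $\pi$ is a surjection in $\Qcoh(T)$. Call a
bundle $S\subset X$ a \emph{partial section} if $\pi|_S$ is injective.

There are partial sections of rank $>\rk P-\eps$ for every $\eps>0$. Indeed,
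choose a subbundle $V\subset P$ of rank $>\rk P-\eps/2$. By
Lemma \ref{lift-lem} there is a surjection of bundles $W\to V$ that lifts to
$X$. By Lemma \ref{split-lem} it splits over some $V'\subset V$ with
$\rk V/V'<\eps/2$. The image of $V'\to W\to X$ is as required.

If $S$ is a partial section, then $P/\pi(S)$ is a quasi vector bundle, so the
above applies to $X/S\to P/\pi(S)$. The preimage in $X$ of a partial section of
this map is a partial section containing $S$. We thus obtain partial sections
$S_1\subset S_2\subset\cdots$ with $\rk S_n\to\rk P$. Their union maps
injectively to $P$ with cokernel of rank zero, that is, isomorphically in
$\Qcoh(\eta_T)$.
\end{proof}

\begin{lem}\label{cover-lem}
Every $X\in\Qcoh^f(\eta_T)$ is a quotient of a quasi vector bundle of finite
rank.
\end{lem}

\begin{proof}
Choose subsheaves $0=X_0\subset X_1\subset\cdots\subset X$, each a quotient of
a bundle, with $\rk X_n\to\rk X$. By the formula $\rk\im f=\rho(f)$, the sheaf
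$X_n/X_{n-1}$ is a quotient of a bundle $V_n$ with
$$\rk V_n<\rk(X_n/X_{n-1})+2^{-n}.$$
By Proposition \ref{proj-prop} this surjection lifts to a map $V_n\to X_n$ in
$\Qcoh(\eta_T)$. By induction the image of $\bigoplus_{n\ge1}V_n\to X$ contains
every $X_n$, so this map is surjective. Its source is a quasi vector bundle of
rank at most $\rk X+1$.
\end{proof}

\begin{thm}\label{proj-thm}
\emph{(i)} For an object of $\Qcoh^f(\eta_T)$ the following are equivalent: it
is projective in $\Qcoh(\eta_T)$; it is projective in $\Qcoh^f(\eta_T)$; it is
isomorphic to a quasi vector bundle.

\emph{(ii)} Both categories have enough projectives. In $\Qcoh^f(\eta_T)$
subobjects of projectives are projective, so its cohomological dimension is at
most $1$.
\end{thm}

\begin{proof}
By Lemma \ref{cover-lem}, a projective of $\Qcoh^f(\eta_T)$ is a direct summand
of a quasi vector bundle, and so is a quasi vector bundle by \ref{quot-sec}.
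Together with Proposition \ref{proj-prop} this proves (i). The assertions of
(ii) about $\Qcoh^f(\eta_T)$ follow from (i), Lemma \ref{cover-lem} and
\ref{quot-sec}. Finally, every object of $\Qcoh(\eta_T)$ is a quotient of a
direct sum of bundles, and such a sum is projective.
\end{proof}

\subsection{Classification by rank}

\begin{lem}\label{compare-lem}
Let $P\in\Qcoh^f(\eta_T)$ be projective and let $V$ be a nonzero bundle with
$\rk V<\rk P$. Then $V$ is isomorphic to a direct summand of $P$.
\end{lem}

\begin{proof}
We may take $P$ to be a quasi vector bundle. It contains a bundle $W$ with
$\rk W>\rk V$, and $W$ is a direct summand in $\Qcoh(\eta_T)$ because $P/W$ is
projective. So it suffices to show that $V$ is a summand of $W$.

Choose a bundle $U$ of rank $\rk W-\rk V$ and apply
Proposition \ref{model-prop} to $U$, $V$ and $W$. As $\alpha$ and $\beta$ are
linearly independent over $\Z$, we have $r(W)-r(V)=r(U)>0$ and
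$d(W)-d(V)=d(U)>0$. By (F4) there are exact sequences on $E$
$$0\to\OO_E^{\,r(V)-1}\to V\to L\to0,\qquad
0\to\OO_E^{\,r(W)-1}\to W\to M\to0$$
with line bundles $L$ and $M$. Since $d(M)>d(L)$, Riemann--Roch gives a third
exact sequence
$$0\to L\to M\to Z\to0,$$
where $Z$ has finite length. All these sheaves are globally generated, so the
three sequences are exact sequences in $\Vect(T)$. They split in
$\Qcoh(\eta_T)$ by Proposition \ref{proj-prop}, and there we get
\[W\simeq V\oplus\OO_E^{\,r(U)}\oplus Z.\qedhere\]
\end{proof}

\begin{thm}\label{class-thm}
For every real $t\ge0$ there is exactly one projective object of rank $t$ in
$\Qcoh^f(\eta_T)$, up to isomorphism.
\end{thm}

\begin{proof}
We may assume $t>0$. Since $L_\theta$ is dense in $\R$, there are nonzero
bundles $V_1,V_2,\ldots$ with $\sum_{n\ge1}\rk V_n=t$. Then $\bigoplus V_n$ is
projective of rank $t$.

Let $P=P_0$ be any projective of rank $t$. Lemma \ref{compare-lem} gives
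successive decompositions $P_{n-1}\simeq V_n\oplus P_n$, since at each stage
$P_{n-1}$ is projective of rank $\sum_{m\ge n}\rk V_m>\rk V_n$. The image of
the resulting map $\bigoplus V_n\to P$ contains $V_1\oplus\cdots\oplus V_n$
for all $n$, so it has rank $t$. Thus the kernel and the cokernel have rank
zero, and the map is an isomorphism.
\end{proof}

\begin{cor}\label{K0-cor}
The rank gives an isomorphism $K_0(\Qcoh^f(\eta_T))\simeq\R$, under which the
classes of nonzero objects form $\R_{>0}$.
\end{cor}

\begin{proof}
By Theorem \ref{proj-thm} every class is a difference of the classes of two
projectives. Now apply Theorem \ref{class-thm}.
\end{proof}

\subsection{Modules over $R_P$}

A ring is \emph{right semihereditary} when all its finitely generated right
ideals are projective.

\begin{thm}\label{mod-thm}
Let $P$ be a nonzero projective object of $\Qcoh^f(\eta_T)$. Then the functor
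$\Gamma=\Hom_{\Qcoh(\eta_T)}(P,-)$ is an equivalence of $\Qcoh^f(\eta_T)$ with
the category of finitely presented right $R_P$-modules, and $R_P$ is right
semihereditary.
\end{thm}

\begin{proof}
By Theorem \ref{class-thm}, a projective of finite rank $t$ is a direct summand
of $P^n$ once $n\rk P\ge t$. By Lemma \ref{cover-lem}, every
$X\in\Qcoh^f(\eta_T)$ therefore has a presentation $P^m\to P^n\to X\to0$. As
$\Gamma$ is exact, $\Gamma X$ is finitely presented. The map
$$\Hom(X,Y)\to\Hom_{R_P}(\Gamma X,\Gamma Y)$$
is bijective for $X=P^n$, hence for all $X$ by left exactness. Every map
$R_P^m\to R_P^n$ equals $\Gamma f$ for some $f\colon P^m\to P^n$, and its
cokernel is $\Gamma(\operatorname{coker}f)$. So $\Gamma$ is an equivalence.

A finitely generated right ideal of $R_P$ has the form $\Gamma(\im f)$ with
$f\colon P^n\to P$. By Theorem \ref{proj-thm}(ii), $\im f$ is projective, and
so is a summand of $P^n$. Thus the ideal is a summand of $R_P^n$.
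\end{proof}

This completes the proof of (A), (B) and (C).

\subsection{Failure of semisimplicity}

\begin{thm}\label{nonreg-thm}
The cohomological dimension of $\Qcoh^f(\eta_T)$ equals $1$. For no nonzero
projective $P$ of finite rank is $R_P$ von Neumann regular.
\end{thm}

\begin{proof}
The group $G$ is countable, so the bundles that become $\OO_E$ in some model
can be listed, up to isomorphism, as $U_1,U_2,\ldots$. Every nonzero bundle $W$
contains copies of some $U_n$ of arbitrarily small rank. Indeed, in a model
given by Proposition \ref{model-prop}, a nonzero section of $W$ gives an exact
sequence $0\to\OO_E\to W\to W/\OO_E\to0$ of globally generated sheaves, and
$\rk\OO_E=\alpha<\eps$.

Fix a nonzero bundle $V$. Choose nonzero subbundles $U_n'\subset U_n$ with
$$\dim\Hom(U_n,V)\cdot\rk U_n'<2^{-n-1}\rk V,$$
and let $S\subset V$ be the image of the evaluation map
$\bigoplus_n\Hom(U_n,V)\otimes U_n'\to V$ in $\Qcoh(T)$. Then
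$\rk S\le\frac12\rk V$. Every nonzero subsheaf $C\subset V$ contains the image
of an embedding $f\colon U_n\to V$ for some $n$. So $C\cap S$ contains
$f(U_n')$ and has positive rank. Hence $S$ has no complement in $V$ in
$\Qcoh(\eta_T)$, and $V/S$ is not projective.

Finitely presented modules over a von Neumann regular ring are projective, so
the second assertion follows from Theorem \ref{mod-thm}.
\end{proof}

\end{document}
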